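\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal H}
\newcommand{\LG}{\mathcal L G}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Positive isometric Fourier multipliers]{Positive isometric Fourier multipliers and Kadison's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group with left group von Neumann algebra $\LG$. Kriegler, Le Merdy and Zadeh proved that, for $p\neq2$, the positive onto isometric Fourier multipliers on $L^p(\LG)$ are exactly those whose symbol is a continuous character. We give a short proof, based on the Hausdorff--Young inequality and Kadison's Schwarz inequality, which uses no structure theorem for isometries. It also covers the case $p=2$. A separate argument shows that surjectivity is automatic for every $1\leq p<\infty$.
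\end{abstract}

\maketitle

\section{Introduction}

On a locally compact abelian group $\Gamma$, very few Fourier multipliers are isometric. By a theorem of Parrott \cite{Par} and Strichartz \cite{St}, the only ones on $L^p(\Gamma)$, $p\neq 2$, are the translations, up to a scalar of modulus one. Their symbols are the continuous characters of the dual group, up to the same scalar.

When the symbols live on an arbitrary locally compact group $G$, the multipliers act on the non-commutative spaces $L^p(\LG)$ of its left group von Neumann algebra. Arhancet, Kriegler, Le Merdy and Zadeh \cite{AKLZ} extended the Parrott--Strichartz theorem to unimodular groups. For general $G$, the last three authors proved the following \cite[Theorem 5.3]{KLZ}: if $1<p\neq2<\infty$ and the Fourier multiplier $M_{\phi,p}$ with symbol $\phi\in L^\infty(G)$ is a positive onto isometry of $L^p(\LG)$, then $\phi$ is locally almost everywhere equal to a continuous character.

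The proof in \cite{KLZ} starts from Sherman's description of onto isometries of non-commutative $L^p$-spaces \cite{Sh}, together with module identities extracted from its proof. This provides a Jordan isomorphism of $\LG$, which then has to be identified. That is done by means of approximate units, truncations of the modular function and a Sylvester equation. The converse statement, which is also used in that proof, is derived from the extension theorem of \cite{HJX} and interpolation.

The purpose of this note is to give a proof which needs none of these tools. We use the two hypotheses separately, and each yields a property of the symbol alone. Iterating the isometry in the Hausdorff--Young inequality shows that $|\phi|=1$. Positivity shows that $\lambda(t)\mapsto\phi(t)\lambda(t)$ is a positive map. This map therefore sends each $\lambda(t)$ to a unitary, so there is equality in Kadison's Schwarz inequality, and $\phi$ must be multiplicative.

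Section \ref{S2} fixes the framework. The characterization, Theorem \ref{Main}, is proved in Section \ref{S3} for all $1\leq p<\infty$. The case $p=2$ was left open at the end of \cite{KLZ}. Section \ref{S4}, which is not needed for that proof, removes the onto assumption when $p<2$; this answers the question raised before \cite[Proposition 5.4]{KLZ}. Positivity is assumed throughout, so we do not recover \cite[Proposition 6.1]{KLZ}, which dispenses with it for $p=1$.

Several ingredients come from earlier work, and we prove them again in the form we need. Lemma \ref{Pos} is the argument of Arhancet and Kriegler \cite[Lemma 6.10]{AK}, as adapted in \cite[Lemma 5.1]{KLZ}. The identity \eqref{R} is a version of \cite[Remark 3.4 and Proposition 3.5]{KLZ}. The treatment of equality in Kadison's inequality is classical (see the introduction of \cite{Sto}), and the passage from a Jordan identity to a character also concludes the proof of \cite[Theorem 3.7]{AKLZ}. For related rigidity results on multipliers of the Fourier algebra, see \cite{Ren} and \cite[Section 5.1]{BGJ}.

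\section{Non-commutative $L^p$-spaces and Fourier multipliers}\label{S2}

\subsection{The algebra $\LG$}
We fix a left Haar measure on $G$, denoted by $|\cdot|$, and write $e$ for the unit and $\Delta$ for the modular function. As in \cite[Section 2.3]{Fo}, $L^\infty(G)$ is the dual of $L^1(G)$. Thus two of its elements coincide when they are equal locally almost everywhere, or equivalently almost everywhere on each compact set.

The left regular representation $\lambda$ of $G$ on $L^2(G)$ generates $\LG$. For $f\in L^1(G)$ we have $\lambda(f)\xi=f\star\xi$ and $\lambda(f)^*=\lambda(f^*)$, where $f^*(t)=\Delta(t)^{-1}\overline{f(t^{-1})}$. The commutant of $\LG$ carries the right Plancherel weight $\psi_0$. It is given by $\psi_0(y^*y)=\norm{\eta}_2^2$ if there is $\eta\in L^2(G)$ with $y\xi=\xi\star\eta$ for all $\xi\in C_c(G)$, and $\psi_0(y^*y)=\infty$ otherwise.

Let $\cH$ be the space of compactly supported elements of $L^2(G)$. It is stable under convolution, involution, and multiplication by elements of $L^\infty(G)$ or by powers of $\Delta$. The linear span of the products $f\star g$, with $f,g\in\cH$, is denoted by $\cH\star\cH$. It is dense in $L^r(G)$ for $1\leq r<\infty$. Since $\Delta$ is a homomorphism,
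\begin{equation}\label{Mod}
\Delta^\alpha(f\star g)=(\Delta^\alpha f)\star(\Delta^\alpha g),\qquad f,g\in\cH,\ \alpha\in\mathbb R.
\end{equation}
We identify $\Delta^\alpha$ with the corresponding multiplication operator on $L^2(G)$.

\subsection{The spaces $L^p(\LG)$}
Let $L^p(\LG)$ be the Connes--Hilsum space of the triple $(\LG,L^2(G),\psi_0)$, with $L^\infty(\LG)=\LG$; see \cite{Hil} and \cite[Section 2]{Terp2}. Its elements are closed densely defined operators on $L^2(G)$. Sums and products are the closures of the usual ones, and positivity has its usual meaning. H\"older's inequality holds, and each element of $L^p(\LG)$ is a product of two elements of $L^{2p}(\LG)$. If $p<\infty$ and $p'$ is the conjugate exponent, the sesquilinear pairing
\[
\langle a,b\rangle=\Tr(b^*a),\qquad a\in L^p(\LG),\ b\in L^{p'}(\LG),
\]
identifies $L^{p'}(\LG)$ isometrically with the dual of $L^p(\LG)$. Adjoints of operators on $L^p(\LG)$ refer to this pairing.

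Two elements of $L^p(\LG)$ which are defined and agree on $\cH$ are equal, since their difference is closed and vanishes on a dense subspace. So all operator identities below can be checked on $\cH$. For $f\in\cH$, we let $\lambda_p(f)$ be the element of $L^p(\LG)$, if there is one, such that
\[
\lambda_p(f)\xi=f\star(\Delta^{\frac1p}\xi),\qquad \xi\in\cH.
\]
Note that $\lambda_p(f)=0$ only if $f=0$.

We use Terp's Plancherel and Hausdorff--Young theorems \cite[Theorems 3.2 and 4.5]{Terp2} in the following form. If $2\leq q\leq\infty$, then $\lambda_q(f)$ exists for every $f\in\cH$, it is the closure of $\lambda(f)\Delta^{\frac1q}$, and
\begin{equation}\label{HY}
\norm{\lambda_q(f)}_q\leq\norm{f}_{q'},
\end{equation}
with equality if $q=2$. Moreover $\lambda_q(\cH)$ is dense in $L^q(\LG)$ ($w^*$-dense if $q=\infty$). Observe that $\lambda_q(f)^*=\Delta^{\frac1q}\lambda(f^*)$ is defined on $\cH$.

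Here are two consequences. First, for any $1\leq p<\infty$, \eqref{Mod} gives
\begin{equation}\label{Prod}
\lambda_p(f\star g)=\lambda_{2p}(f)\,\lambda_{2p}(\Delta^{-\frac1{2p}}g),\qquad f,g\in\cH.
\end{equation}
Hence $\lambda_p$ is defined on $\cH\star\cH$ and, by H\"older's inequality, $\lambda_p(\cH\star\cH)$ is dense in $L^p(\LG)$. Second, if $p\leq2$, $f,g\in\cH$ and $\lambda_p(f)$ exists, then
\begin{equation}\label{Parseval}
\langle\lambda_p(f),\lambda_{p'}(g)\rangle=\int_G f\,\overline g.
\end{equation}
Indeed, let $c=\frac1p-\frac12$. On $\cH$ we have $\lambda_p(f)=\Delta^{c}\lambda_2(\Delta^{-c}f)$ and $\lambda_{p'}(g)=\Delta^{-c}\lambda_2(\Delta^{c}g)$. Therefore $\lambda_{p'}(g)^*\lambda_p(f)=\lambda_2(\Delta^cg)^*\lambda_2(\Delta^{-c}f)$, and \eqref{Parseval} follows from the polarized Plancherel identity.

\subsection{Bounded Fourier multipliers}
We adopt the definition of \cite[Definition 3.1]{KLZ}. Let $1\leq p<\infty$. For $f\in\cH\star\cH$, the closure of $\Delta^{\frac1{2p}}\lambda(f)\Delta^{\frac1{2p}}$, written in the same way, lies in $L^p(\LG)$ \cite[Theorem 26]{Terp1}. A function $\phi\in L^\infty(G)$ is a \emph{bounded Fourier multiplier} on $L^p(\LG)$ if there is a bounded operator $M_{\phi,p}$ on $L^p(\LG)$ such that
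\begin{equation}\label{Def}
M_{\phi,p}\bigl(\Delta^{\frac1{2p}}\lambda(f)\Delta^{\frac1{2p}}\bigr)=\Delta^{\frac1{2p}}\lambda(\phi f)\Delta^{\frac1{2p}},\qquad f\in\cH\star\cH.
\end{equation}
By \eqref{Mod}, we may replace $f$ by $\Delta^{-\frac1{2p}}f$ here, which yields
\begin{equation}\label{Def2}
M_{\phi,p}\,\lambda_p(f)=\lambda_p(\phi f),\qquad f\in\cH\star\cH.
\end{equation}
The operator $M_{\phi,p}$ is called \emph{positive} if it preserves the positive cone of $L^p(\LG)$.

\section{Characterization of positive isometric Fourier multipliers}\label{S3}

In the first two lemmas, $1\leq p<\infty$ and $\phi$ is a bounded Fourier multiplier on $L^p(\LG)$. The first one does not involve positivity.

\begin{lemma}\label{Modulus}
Assume that $M_{\phi,p}$ is an isometry, and that it is onto if $p<2$. Then $|\phi|=1$ locally almost everywhere.
\end{lemma}

\begin{proof}
Set $(q,R,m)=(p,M_{\phi,p},\phi)$ if $p\geq2$, and $(q,R,m)=(p',M_{\phi,p}^*,\overline\phi)$ if $p<2$. In both cases $q\geq2$ and $R$ is an isometry of $L^q(\LG)$. We claim that
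\begin{equation}\label{R}
R\,\lambda_q(g)=\lambda_q(mg),\qquad g\in\cH.
\end{equation}
If $p\geq2$, this holds on $\cH\star\cH$ by \eqref{Def2}, and both sides are continuous for the norm of $L^{q'}(G)$ by \eqref{HY}. If $p<2$, then \eqref{Def2} and \eqref{Parseval} give, for $f\in\cH\star\cH$,
\[
\langle\lambda_p(f),R\lambda_q(g)\rangle=\int_G\phi f\,\overline g=\langle\lambda_p(f),\lambda_q(mg)\rangle.
\]
In either case the claim follows by density.

Let $K\subset G$ be compact, and let $g$ and $h$ be the indicator functions of $K\cap\{|m|<1\}$ and $K\cap\{|m|>1\}$. By \eqref{R}, \eqref{HY} and dominated convergence, as $n\to\infty$,
\begin{align}
\norm{\lambda_q(g)}_q&=\norm{R^n\lambda_q(g)}_q\leq\norm{m^ng}_{q'}\longrightarrow0,\notag\\
\norm{\lambda_q(h)}_q&=\norm{R^n\lambda_q(m^{-n}h)}_q\leq\norm{m^{-n}h}_{q'}\longrightarrow0.\label{Upper}
\end{align}
Hence $g=h=0$ almost everywhere.
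\end{proof}

\begin{lemma}\label{Pos}
Assume that $M_{\phi,p}$ is positive. Then $\phi$ has a continuous representative, which has the following property.
\begin{itemize}
\item[(P)] For each $\xi\in\cH$, there exist a continuous unitary representation $\pi$ of $G$ and a vector $\eta$ in its space such that
\[
\phi(t)\,(\lambda(t)\xi\mid\xi)=(\pi(t)\eta\mid\eta),\qquad t\in G.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $g,\xi\in\cH$ and put $\omega_\xi(t)=(\lambda(t)\xi\mid\xi)$. The operator
\[
\Delta^{\frac1{2p}}\lambda(g^*\star g)\Delta^{\frac1{2p}}=\lambda_{2p}(g)^*\lambda_{2p}(g)
\]
is positive, hence so is its image \eqref{Def}. Testing this image on the vector $\Delta^{-\frac1{2p}}\xi\in\cH$, we get
\[
\int_G(g^*\star g)\,\phi\,\omega_\xi=\bigl(\lambda(\phi\,(g^*\star g))\xi\mid\xi\bigr)\geq0.
\]
By density, the integral is non-negative for all $g\in L^1(G)$. In other words, the bounded function $\phi\,\omega_\xi$ is of positive type. By the GNS construction \cite[Theorem 3.20]{Fo}, the equality in (P) then holds locally almost everywhere, for some $\pi$ and $\eta$.

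Let $V\subset G$ be open and relatively compact, and let $W$ be a compact neighborhood of $e$. If $\xi$ is the indicator function of $W\cup\overline VW$, then $\omega_\xi\geq|W|>0$ on $V$. Dividing by $\omega_\xi$, we see that $\phi$ agrees almost everywhere on $V$ with a continuous function. These continuous functions agree on the overlaps of the sets $V$, so they define a continuous representative of $\phi$. For this representative, the equality in (P) holds everywhere.
\end{proof}

The $L^p$-spaces play no further role in the proof that $\phi$ is a character. We recall Kadison's inequality \cite{Kad}: if $T$ is a unital positive linear map between $C^*$-algebras, then $T(h)^2\leq T(h^2)$ for every selfadjoint $h$.

\begin{lemma}\label{Char}
If $\phi\colon G\to\mathbb C$ satisfies {\rm(P)} and $|\phi|=1$, then $\phi$ is a character.
\end{lemma}

\begin{proof}
Taking $t=e$ in (P) shows that $\phi(e)=1$ and $\norm\eta=\norm\xi_2$. Let $\mathcal A$ be the full $C^*$-algebra of $G$ regarded as a discrete group, with canonical unitaries $(u_t)_{t\in G}$. Every unitary representation of $G$ extends to $\mathcal A$. Define a linear map $T$ on the span of the $u_t$ by
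\[
T(u_t)=\phi(t)\lambda(t).
\]
Then (P) reads $(T(x)\xi\mid\xi)=(\pi(x)\eta\mid\eta)$. Since $\cH$ is dense in $L^2(G)$, this implies that $\norm{T(x)}\leq2\norm x$, and that the continuous extension $T\colon\mathcal A\to\LG$ is positive. It is also unital.

Consider the sesquilinear map
\[
Q(x,y)=T(xy^*+y^*x)-T(x)T(y)^*-T(y)^*T(x),\qquad x,y\in\mathcal A.
\]
If $x=h+ik$ with $h,k$ selfadjoint, Kadison's inequality gives
\[
Q(x,x)=2\bigl(T(h^2)-T(h)^2\bigr)+2\bigl(T(k^2)-T(k)^2\bigr)\geq0.
\]
On the other hand, $Q(u_s,u_s)=2-2|\phi(s)|^2=0$ for all $s\in G$. The Cauchy--Schwarz inequality for the positive forms $(Q(\cdot,\cdot)\xi\mid\xi)$ therefore gives $Q(u_s,y)=0$ for all $y\in\mathcal A$. With $y=u_t^*$, this says that
\[
\bigl(\phi(st)-\phi(s)\phi(t)\bigr)\lambda(st)+\bigl(\phi(ts)-\phi(s)\phi(t)\bigr)\lambda(ts)=0.
\]
If $st=ts$, the two terms are equal. Otherwise $\lambda(st)$ and $\lambda(ts)$ are linearly independent. In both cases $\phi(st)=\phi(s)\phi(t)$.
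\end{proof}

\begin{theorem}\label{Main}
Let $G$ be a locally compact group, let $1\leq p<\infty$ and let $\phi\in L^\infty(G)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is a bounded Fourier multiplier on $L^p(\LG)$ and $M_{\phi,p}$ is a positive onto isometry.
\item[(ii)] $\phi$ is locally almost everywhere equal to a continuous character.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). By Lemma \ref{Pos}, we may suppose that $\phi$ is continuous and satisfies (P). By Lemma \ref{Modulus} and continuity, $|\phi|=1$ everywhere. Lemma \ref{Char} now gives (ii).

Conversely, let $\phi$ be a continuous character and let $U$ be the unitary operator of multiplication by $\phi$ on $L^2(G)$. Then $U\lambda(f)U^*=\lambda(\phi f)$ for $f\in L^1(G)$, so $U$ normalizes $\LG$ and its commutant. If $y$ is right convolution by $\eta$, then $UyU^*$ is right convolution by $\phi\eta$, so $\psi_0$ is preserved as well. Thus $U$ is an automorphism of the triple from which $L^p(\LG)$ is built, and $a\mapsto UaU^*$ is a positive onto isometry of $L^p(\LG)$. Since $U$ commutes with $\Delta$, this map satisfies \eqref{Def}.
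\end{proof}

\section{The onto assumption}\label{S4}

For $p\geq2$, the above proof makes no use of surjectivity. To remove it for $p<2$, we need the Fourier algebra
\[
A(G)=\{(\lambda(\cdot)\xi\mid\eta):\xi,\eta\in L^2(G)\},
\]
normed by the infimum of $\norm\xi_2\norm\eta_2$ over all such representations. By \cite{Eym}, this is a Banach algebra under pointwise multiplication, its spectrum is $G$, and it contains every compactly supported coefficient of a continuous unitary representation of $G$.

\begin{proposition}\label{Onto}
Let $1\leq p<\infty$ and let $\phi$ be a bounded Fourier multiplier on $L^p(\LG)$. If $M_{\phi,p}$ is a positive isometry, then $\phi$ is locally almost everywhere equal to a continuous character. In particular, $M_{\phi,p}$ is onto.
\end{proposition}

\begin{proof}
We may assume that $p<2$ and, by Lemma \ref{Pos}, that $\phi$ is continuous and satisfies (P). By Lemma \ref{Char}, it suffices to show that $|\phi|=1$. Let $S=M_{\phi,p}$. The proofs of \eqref{R} and \eqref{Upper} only require $S^*$ to be a contraction, so $|\phi|\leq1$.

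Suppose that $|\phi(s)|<1$ for some $s\in G$. Choose a compact symmetric neighborhood $W$ of $e$ such that $|\phi|<1$ on $sW^3$, and let
\[
v(t)=|W|^{-1}(\lambda(t)\chi_W\mid\chi_{sW^2})=|W|^{-1}\,|tW\cap sW^2|,
\]
where $\chi_E$ is the indicator function of $E$. Then $0\leq v\leq1$, $v=1$ on $sW$, and $v=0$ outside $sW^3$. By (P) and polarization, $w=\phi v$ belongs to $A(G)$. Since $\norm w_\infty<1$, the spectral radius formula gives $\norm{w^n}_{A(G)}\to0$. Thus $w^n=(\lambda(\cdot)\xi_n\mid\eta_n)$ with $\norm{\xi_n}_2\norm{\eta_n}_2\to0$.

Fix $f_1,f_2\in\cH$ such that $f=f_1\star f_2$ is non-zero and supported in $sW$, and let $K$ be a compact set containing their supports. By \eqref{Prod}, \eqref{HY} and H\"older's inequality, there is a constant $C$ such that
\begin{equation}\label{Local}
\norm{\lambda_p(h_1\star h_2)}_p+\norm{h_1\star h_2}_2\leq C\norm{h_1}_2\norm{h_2}_2
\end{equation}
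whenever $h_1,h_2\in\cH$ are supported in $K$.

Fix $n$, and let $(e_j)$ be a countable orthonormal family whose closed span contains the compact set $\lambda(K)\xi_n$. Put
\[
\alpha_j(x)=(\lambda(x)e_j\mid\eta_n),\qquad\beta_j(y)=(\lambda(y)\xi_n\mid e_j).
\]
Then $w^n(xy)=\sum_j\alpha_j(x)\beta_j(y)$ for $x,y\in K$. Moreover $\sum_j|\alpha_j|^2\leq\norm{\eta_n}_2^2$ and $\sum_j|\beta_j|^2\leq\norm{\xi_n}_2^2$ pointwise. Consequently
\[
\phi^nf=w^nf=\sum_j(\alpha_jf_1)\star(\beta_jf_2)
\]
and
\[
\sum_j\norm{\alpha_jf_1}_2\norm{\beta_jf_2}_2\leq\norm{\xi_n}_2\norm{\eta_n}_2\norm{f_1}_2\norm{f_2}_2.
\]
By \eqref{Local}, the series for $\phi^nf$ converges in $L^2(G)$, the series
\[
a_n=\sum_j\lambda_p\bigl((\alpha_jf_1)\star(\beta_jf_2)\bigr)
\]
converges in $L^p(\LG)$, and $\norm{a_n}_p\to0$ as $n\to\infty$. For $g\in\cH$, \eqref{Parseval} and \eqref{R} give
\[
\langle a_n,\lambda_{p'}(g)\rangle=\int_G\phi^nf\,\overline g=\langle S^n\lambda_p(f),\lambda_{p'}(g)\rangle.
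\]
Hence $S^n\lambda_p(f)=a_n\to0$. This is impossible, since $S$ is an isometry and $\lambda_p(f)\neq0$.
\end{proof}

\end{document}
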